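\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\U}{\mathrm{U}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\mathrm{id}}

\title{Quantum duality principle for coideal subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
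A quantum group has two limits at $q=1$: the enveloping algebra $U(\fg)$, and the coordinate algebra of the dual Poisson group $G^*$. Song proved that the two limits of an $\imath$quantum group of finite type are $U(\fk)$ and $\cO(K^\perp\backslash G^*)$, where $K^\perp$ integrates the annihilator of $\fk$.

We extend this theorem to all right coideal subalgebras and all symmetrisable Kac--Moody algebras. In general one has to adjoin certain characters of $G^*$, and we give a criterion for this to be unnecessary. The criterion holds for quantum symmetric Kac--Moody pairs with parameters regular at $q=1$. In finite type we prove that every coideal subalgebra whose group-like elements form a group quantises a Poisson homogeneous space of $G^*$, once the Chevalley generators are suitably rescaled. This last statement is false in affine type.
\end{abstract}

\maketitle

\section{Introduction}

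\subsection{}
Let $\fg$ be the derived Kac--Moody algebra of a symmetrisable generalised Cartan matrix. We regard its root lattice $Q$ as a lattice in the Cartan subalgebra $\fh$, and write $Q^+$ for the positive cone. Let $\U$ be the quantum group of $\fg$ over a finite extension $\FF$ of $\CC(q)$. It has two integral forms at $q=1$. The first specialises to $U(\fg)$. The second, introduced in finite type by De Concini, Kac and Procesi \cite{DCKP,DCP}, specialises to the Poisson algebra $\cO(G^*)$ of functions on the dual Poisson group.

Let $C\subset\U$ be a \emph{coideal subalgebra}, by which we always mean a unital subalgebra with $\Delta(C)\subset C\otimes\U$. We intersect $C$ with the two forms and specialise. The first limit is $U(\fk)$ for a Lie subalgebra $\fk=\fk(C)$ of $\fg$. The second is a Poisson subalgebra $C_\CC\subset\cO(G^*)$. Drinfeld's quantum duality principle \cite{Dr} suggests that
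\begin{equation}\label{qdp}
C_\CC=\cO(K^\perp\backslash G^*),\tag{$*$}
\end{equation}
where $K^\perp\subset G^*$ is the connected subgroup with Lie algebra $\fk^\perp\subset\fg^*$. Song \cite[Theorem 1]{So} proved \eqref{qdp} when $\fg$ is finite dimensional and $C$ is an $\imath$quantum group with parameters $\varsigma_i\in\pm q^{\ZZ}$ and $\kappa_i=0$.

\subsection{}
This paper treats arbitrary coideal subalgebras. Put
\[
\Lambda(C)=\{\mu\in Q\mid K_\mu\in C\}.
\]
This is a submonoid of $Q\cap\fk$. For a submonoid $M\subset Q$, we write $\CC[M]\subset\cO(G^*)$ for the span of the characters $K_\mu$, $\mu\in M$.

\begin{thmintro}\label{thm1}
Let $\fg$ be of any symmetrisable type, let $C\subset\U$ be any coideal subalgebra, and put $\fk=\fk(C)$.
\begin{enumerate}
\item The space $\fk^\perp$ is the Lie algebra of a connected closed subgroup $K^\perp\subset G^*$, and
\[
\cO(K^\perp\backslash G^*)=C_\CC\cdot\CC[Q\cap\fk].
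\]
\item If $\Lambda(C)=Q\cap\fk$, then \eqref{qdp} holds.
\item Suppose that $\Lambda(C)$ is a group, and that no nonzero element of $\Lambda(C)\cap Q^+$ is orthogonal to $\Lambda(C)$. Then \eqref{qdp} holds if and only if $\Lambda(C)=Q\cap\fk$.
\end{enumerate}
\end{thmintro}

The first hypothesis in (3) is the customary one for coideal subalgebras, see \cite{HeK}. The second is automatic in finite type.

The identity \eqref{qdp} can fail, even for $\mathfrak{sl}_2$. Our second theorem shows that in finite type the failure can be repaired by renormalising the Chevalley generators. A \emph{rescaling} is a Hopf algebra automorphism $t$ of $\U$ of the form
\[
E_i\mapsto t_iE_i,\qquad F_i\mapsto t_i^{-1}F_i,\qquad K_\mu\mapsto K_\mu\qquad(t_i\in\FF^\times).
\]

\begin{thmintro}\label{thm2}
Let $\fg$ be finite dimensional, and let $C\subset\U$ be any coideal subalgebra such that $\Lambda(C)$ is a group. After a finite extension of $\FF$, there exist a rescaling $t$ and a closed coisotropic subgroup $L\subset G^*$ such that
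\[
t(C)_\CC=\cO(L\backslash G^*),\qquad \operatorname{Lie}L=\fk(t(C))^\perp,\qquad \dim L\backslash G^*=\operatorname{GKdim}C .
\]
The component group of $L$ is dual to the torsion subgroup of $Q/\Lambda(C)$. In particular, $t(C)$ satisfies \eqref{qdp} if $Q/\Lambda(C)$ is torsion free.
\end{thmintro}

In \S\ref{sec:sharp} we show that none of the hypotheses of Theorem \ref{thm1}(3) and Theorem \ref{thm2} can be dropped. We do not determine which coisotropic subgroups of $G^*$ arise in this way.

\subsection{}
Let $\U^\imath$ be an $\imath$quantum group of Kac--Moody type \cite{Ko}, with parameters $\varsigma_i,\kappa_i$ normalised as in \S\ref{sec:qsp}.

\begin{thmintro}\label{thm3}
Suppose that all $\varsigma_i$ are regular at $q=1$. Then $\U^\imath$ satisfies \eqref{qdp} if and only if all $\kappa_i$ are regular at $q=1$.
\end{thmintro}

The proof also gives generators of $\fk$. For the usual parameters $\fk$ is the fixed point subalgebra of an involution, and in finite type we recover Song's theorem.

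\subsection{}
Song and Zhang have continued the work \cite{So}. They constructed PBW bases and braid group symmetries for the integral form of $\U^\imath$ \cite{SZ1}, and studied it at odd roots of unity \cite{SZ2}. Both papers concern $\imath$quantum groups of finite type. Our results are local at $q=1$, so they do not contain these integral statements. Ciccoli and Gavarini developed a duality principle for subgroups in a formal setting \cite{CG06} and in an axiomatic global setting \cite{CG14}. We do not use their theorems, but the algebra $C^\vee$ in Proposition \ref{prop:lie} is their version of Drinfeld's construction.

Several other ingredients have precedents. The specialisation of $\U$ to $\cO(G^*)$ in untwisted affine type is in \cite{BeK,Ga}. Proposition \ref{prop:geo}(b) is a commutative instance of Masuoka's results on pointed Hopf algebras \cite{Ma}. Lemma \ref{lem:top} is a form of Letzter's triangular decomposition of coideal subalgebras \cite[\S4]{Le}. Lemma \ref{lem:wall} is modelled on wall crossing for initial ideals \cite{BM}. We prove all of these in the form we need.

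\section{Preliminaries}

\subsection{Quantum groups}
Let $\I$ be the finite index set of the Cartan matrix. Let $\alpha_i$ be the simple roots, and let $(\,,)$ be the symmetric form on $Q$ with $(\alpha_i,\alpha_j)=\epsilon_ia_{ij}$, where $\epsilon_i\in\ZZ_{>0}$. For $\Xi\subset Q$, its orthogonal in $Q$ is $\Xi^\perp$. Let $e_i,f_i,h_i$ be the Chevalley generators of $\fg=\mathfrak n^+\oplus\fh\oplus\mathfrak n^-$. We embed $Q$ in $\fh$ by $\mu\mapsto h_\mu$, where $h_{\alpha_i}=\epsilon_ih_i$.

Fix a discrete valuation ring $\A$ of $\FF$ lying over $q=1$, with uniformiser $\varpi$. Its residue field is $\CC$, and its elements are called regular at $q=1$. Put $\hbar=q-1$. Whenever we extend $\FF$, we also choose an extension of $\A$.

The algebra $\U$ has the usual generators $\mathbf E_i,\mathbf F_i,K_\mu$ ($\mu\in Q$), with $K_i=K_{\alpha_i}$. We set $E_i=\hbar\mathbf E_i$ and $F_i=\hbar\mathbf F_i$. The counit is $\varepsilon$, the $K_\mu$ are group-like, and
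\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
We have $\U=\U^+\otimes\FF[Q]\otimes\U^-$, where $\FF[Q]$ is the span of the $K_\mu$. Put $\U^{\geq0}=\U^+\FF[Q]$. For $\beta\in Q^+$, let $\U^\pm_\beta\subset\U^\pm$ be the subspace of weight $\pm\beta$. For $e\in\U^+_\beta$ and $f\in\U^-_\gamma$ we have
\begin{equation}\label{eq:cop}
\Delta(e)\in\bigoplus_{\beta'+\beta''=\beta}\U^+_{\beta'}K_{\beta''}\otimes\U^+_{\beta''},\qquad
\Delta(f)\in\bigoplus_{\gamma'+\gamma''=\gamma}\U^-_{\gamma'}\otimes K_{-\gamma'}\U^-_{\gamma''}.
\end{equation}
The extreme terms are $e\otimes1$, $K_\beta\otimes e$, and $f\otimes K_{-\gamma}$, $1\otimes f$.

Let $\pi=\varepsilon\otimes\id\otimes\varepsilon:\U\to\FF[Q]$. Then $\pi(ax)=\pi(a)\pi(x)$ for $a\in\U^{\geq0}$. For $x\in\U^+K_\lambda\U^-_\gamma$ we have $(\id\otimes\pi)\Delta(x)=x\otimes K_{\lambda-\gamma}$, and we call $\lambda-\gamma$ the \emph{right weight} of $x$. It follows that every right coideal is graded by right weight. If $x$ has right weight $\mu$, then $\pi(x)\in\FF K_\mu$.

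The coradical of $\U$ is $\FF[Q]$, so the socle of a right coideal is spanned by the $K_\mu$ it contains. A sum of comodules is direct when the sum of their socles is direct. Hence, if $\Lambda(C)$ is a group and $\mu$ has infinite order in $Q/\Lambda(C)$, then
\begin{equation}\label{eq:soc}
\textstyle\sum_{j\in\ZZ}CK_{j\mu}\ \text{ is a direct sum, with socle }\ \FF[\Lambda(C)+\ZZ\mu].
\end{equation}

\subsection{Specialisation to $U(\fg)$}\label{sec:cl}
Let $\U^\vee$ be the $\A$-subalgebra generated by $\mathbf E_i$, $\mathbf F_i$, $K_i^{\pm1}$ and $\mathbf H_i=(K_i-1)/\hbar$. It is a Hopf algebra over $\A$, and there is a Hopf algebra isomorphism $\U^\vee/\varpi\U^\vee\cong U(\fg)$. The reduction map $\cl$ sends $\mathbf E_i$, $\mathbf F_i$, $(K_\mu-1)/\hbar$ to $e_i$, $f_i$, $h_\mu$. For the $\A$-subalgebras $\U^{\vee\pm}$ generated by the $\mathbf E_i$, respectively the $\mathbf F_i$, it gives $\U^{\vee\pm}/\varpi\U^{\vee\pm}\cong U(\mathfrak n^\pm)$. See \cite[\S\S3.3--3.4]{HK} and \cite[\S10]{Ko}. For a subspace $V\subset\U$ we put $\cl(V)=\cl(V\cap\U^\vee)$.

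Let $W_n$ be the sum of the spaces $\U^+_\beta K_\lambda\U^-_\gamma$ such that $\beta,\gamma$ have height at most $n$ and the coordinates of $\lambda$ lie in $[-n,n]$. It contains all words of length at most $n$ in $E_i,F_i,K_i^{\pm1}$. It has a basis of elements $e\big(\prod_iK_i^{-n}\mathbf H_i^{m_i}\big)f$, where $0\leq m_i\leq 2n$ and $e,f$ belong to homogeneous $\A$-bases of $\U^{\vee\pm}$. These elements have linearly independent reductions, so they form an $\A$-basis of $W_n\cap\U^\vee$. Therefore $\U^\vee$ has an $\A$-basis of weight vectors, and
\begin{equation}\label{eq:W}
\cl(W_n)\subset U_{\leq 2n(|\I|+1)}(\fg)
\end{equation}
for the PBW filtration.

If $C$ is a coideal subalgebra of $\U$, then $\cl(C)$ is a coideal subalgebra of $U(\fg)$. Every such subalgebra is the enveloping algebra of a Lie subalgebra \cite[Theorem 4.1]{Le}. This defines $\fk(C)$.

\subsection{Poisson structures}
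The standard cobracket of $\fg$ is given by $\delta(\fh)=0$, $\delta(e_i)=h_{\alpha_i}\wedge e_i$ and $\delta(f_i)=h_{\alpha_i}\wedge f_i$. It makes the full dual $\fg^*=\fh^*\ltimes\fh^\perp$ a Lie algebra, with $\fh^\perp$ pronilpotent. The \emph{dual Poisson group} is the affine group scheme $G^*=H\ltimes N$, where $H=\operatorname{Hom}(Q,\CC^\times)$ and $N$ is the prounipotent group of $\fh^\perp$. It is an inverse limit of connected solvable algebraic groups, and its character group is $Q$. In finite type it is the subgroup $\{(u_+t,t^{-1}u_-)\}$ of $B^+\times B^-$ used in \cite{So}.

For a closed subgroup $L$, we write $\cO(L\backslash G^*)$ for the algebra of left $L$-invariant functions. We call $L$ \emph{coisotropic} if the annihilator of $\operatorname{Lie}L$ is a Lie subalgebra of $\fg$. Since the characteristic is zero, a connected closed subgroup is determined by its Lie algebra, and closed subgroups of $N$ are connected.

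\subsection{Specialisation to $\cO(G^*)$}
Put $\{x,y\}=(xy-yx)/\hbar$. The \emph{Poisson hull} of a subset of $\U$ is the smallest $\A$-subalgebra which contains it and is closed under $\{\,,\}$. Let $\U_\A$ be the Poisson hull of all $E_i,F_i,K_\mu$. Let $\U^+_\A$ and $\U_\A^-$ be the Poisson hulls of the $E_i$ and of the $F_i$. Their weight spaces are finitely generated, hence free. The quotient $\U_\CC=\U_\A/\varpi\U_\A$ is a commutative Poisson algebra, and we write $x\mapsto\bar x$ for the quotient map.

\begin{prop}\label{prop:form}
\begin{enumerate}
\item[(a)] We have $\U_\A=\U^+_\A\otimes\A[Q]\otimes\U^-_\A$. It is a Hopf algebra over $\A$, stable under Lusztig's automorphisms $T_i$.
\item[(b)] There is an isomorphism of Poisson Hopf algebras $\U_\CC\cong\cO(G^*)$. It identifies $K_\mu$ with the character $\mu$. The differential at the identity, $d:\cO(G^*)\to\fg$, is given by
\begin{equation}\label{eq:d}
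d\bar x=\cl\big((x-\varepsilon(x))/\hbar\big)\qquad(x\in\U_\A).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(a) For a weight vector $x$ we have $\{K_\mu,x\}\in\A\,xK_\mu$. So $\U^+_\A\A[Q]$ and $\A[Q]\U^-_\A$ are closed under products and brackets. Put $X=\U^+_\A\A[Q]\U^-_\A$, and let $Z$ be the set of $z\in\U$ such that $zX$, $Xz$ and $\{z,X\}$ lie in $X$. Given the third inclusion, the first two are equivalent.

Clearly $K_\mu\in Z$. The map $\{E_i,-\}$ is a derivation of both operations and sends $F_j$ into $\A[Q]$. It therefore sends $\U^-_\A$ into $\A[Q]\U^-_\A$, so $E_i\in Z$. Likewise $F_i\in Z$. The set $Z$ is closed under products and brackets, by the Leibniz rule, the Jacobi identity, and the identity $\{z,z'\}x=\{z,z'x\}-z'\{z,x\}$. Hence $\U_\A\subset Z$, and so $\U_\A=X$.

The algebra $\U_\A\otimes\U_\A$ is closed under brackets, so it contains $\Delta(\U_\A)$. The counit, the antipode and the $T_i$ can likewise be checked on generators. For $T_i$, note that the operation
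\begin{equation}\label{eq:qc}
x\mapsto \mathbf E_ix-q^kx\mathbf E_i=\{E_i,x\}-\tfrac{q^k-1}{\hbar}\,xE_i
\end{equation}
preserves $\U_\A$. For $j\neq i$, the element $T_i(E_j)$ is obtained from $E_j$ by such operations, up to a unit of $\A$. The same applies to $T_i(F_j)$, and the remaining generators are clear.

(b) The algebra $\A+\hbar\U^\vee$ is closed under brackets, so it contains $\U_\A$. Thus \eqref{eq:d} defines a linear map on $\U_\CC$. Let $\fm$ be the augmentation ideal of $\U_\CC$. Then $d$ induces a Lie homomorphism $\fm/\fm^2\to U(\fg)$.

The Lie algebra $\fm/\fm^2$ is generated by the classes of $E_i,F_i,K_\mu-1$, and $d$ sends them to $e_i,f_i,h_\mu$. These classes satisfy the defining relations of $\fg$. Indeed, the Chevalley relations are immediate, and the Serre relations follow from the quantum ones by \eqref{eq:qc}. So $d:\fm/\fm^2\to\fg$ is an isomorphism. The cobracket induced by $\Delta-\Delta^{\mathrm{op}}$ agrees with $\delta$ on the generators, hence everywhere.

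Finally, $\pi$ induces a Hopf algebra retraction $\U_\CC\to\CC[Q]$. So $\operatorname{Spec}\U_\CC=H\ltimes N'$, where $\cO(N')$ is the quotient of $\U_\CC$ by all $K_\mu-1$. By \eqref{eq:cop} this quotient is a connected graded Hopf algebra, so $N'$ is prounipotent. The group $H\ltimes N'$ and its multiplicative Poisson structure are now determined by the cotangent Lie bialgebra $\fg$.
\end{proof}

For a subspace $V\subset\U$ put $V_\A=V\cap\U_\A$ and $V_\CC=V_\A/\varpi V_\A\subset\cO(G^*)$. If $C$ is a coideal subalgebra, then $C_\CC$ is a Poisson subalgebra and a coideal subalgebra of $\cO(G^*)$.

In finite type, the form of \cite{DCP,So} is generated by braid group images of $E_i,F_i,K_\mu$, up to factors that are units of $\A$. Its localisation at $q^{1/2}=1$ is closed under brackets \cite[\S12]{DCP}. This localisation is therefore $\U_\A$, and our specialisation is the one in \cite{So}.

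\section{Proof of Theorem \ref{thm1}}

\subsection{Geometric preparations}
The coideal subalgebras of $\cO(G^*)$ are the subalgebras stable under right translations. For such an algebra $A$, put $A^+=A\cap\fm$ and $\Lambda(A)=\{\mu\mid K_\mu\in A\}$.

\begin{prop}\label{prop:geo}
Let $A\subset\cO(G^*)$ be a coideal subalgebra, and put $\fa=d(A)\subset\fg$.
\begin{enumerate}
\item[(a)] The map $d:A^+/(A^+)^2\to\fa$ is bijective.
\item[(b)] If $\Lambda(A)$ is a group, then $A=\cO(L\backslash G^*)$ for a closed subgroup $L$ with Lie algebra $\fa^\perp$. The component group of $L$ is dual to the torsion subgroup of $Q/\Lambda(A)$.
\item[(c)] There is a connected closed subgroup $L'$ with Lie algebra $\fa^\perp$, and $\cO(L'\backslash G^*)=A\cdot\CC[Q\cap\fa]$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\Lambda=\Lambda(A)$ is a group. Write $A$ as a directed union of finitely generated coideal subalgebras $A_s$ containing $\CC[\Lambda]$. Each $A_s$ lies in $\cO(\Gamma)$ for every sufficiently large algebraic quotient $\Gamma$ of $G^*$, and $\Gamma$ is connected and solvable. By the Lie--Kolchin theorem, a nonzero $\Gamma$-stable ideal of $A_s$ contains a semi-invariant function. Such a function is a multiple of some $K_\mu$ with $\mu\in\Lambda$, so it is a unit. Applying this to the ideal of a closed orbit, we see that $\Gamma$ acts transitively on $\operatorname{Spec}A_s$.

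Thus $A_s=\cO(L_s\backslash G^*)$, where $L_s$ is the subgroup defined by the ideal $A_s^+\cO(G^*)$. The orbit map $\Gamma\to\operatorname{Spec}A_s$ is smooth, so $A_s^+/(A_s^+)^2$ injects into the cotangent space of $\Gamma$. Passing to the limit over $\Gamma$ and $s$ gives (a).

The subgroup $L=\bigcap_sL_s$ has ideal $A^+\cO(G^*)$, so its Lie algebra is $\fa^\perp$. If $f$ is $L$-invariant, then $\Delta(f)-1\otimes f$ lies in $A_s^+\cO(G^*)\otimes\cO(G^*)$ for some $s$, and so $f\in A_s$. Hence $A=\cO(L\backslash G^*)$. In particular, $K_\mu$ is trivial on $L$ exactly when $\mu\in\Lambda$. So the image of $L$ in $H$ is $\operatorname{Hom}(Q/\Lambda,\CC^\times)$. The kernel $L\cap N$ is connected. This proves (b).

Now let $A$ be arbitrary. Inverting the characters that lie in $A$ gives a coideal subalgebra whose characters form the group $\ZZ\Lambda(A)$. This localisation changes neither $A^+/(A^+)^2$ nor $\fa$, so (a) holds. For (c), put $A'=A\cdot\CC[Q\cap\fa]$. Since $dK_\mu=h_\mu$, we have $d(A')=\fa$ and $\Lambda(A')=Q\cap\fa$. The group $Q/(Q\cap\fa)$ is torsion free, so (c) follows from (b) applied to $A'$.
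\end{proof}

\subsection{Comparison of the two limits}

\begin{prop}\label{prop:lie}
For every coideal subalgebra $C\subset\U$ we have $\fk(C)=d(C_\CC)$.
\end{prop}

\begin{proof}
The space $\fa=d(C_\CC)$ is a Lie subalgebra of $\fg$, because $C_\CC$ is a Poisson subalgebra. Put $J=C_\A\cap\ker\varepsilon$. By Proposition \ref{prop:geo}(a), the map $d$ identifies $J/(J^2+\varpi J)$ with $\fa$.

Let $C^\vee$ be the $\A$-algebra generated by $\hbar^{-1}J$. It lies in $C\cap\U^\vee$ and spans $C$ over $\FF$. The map $J\to C^\vee/\varpi C^\vee$, $x\mapsto x/\hbar$, kills $J^2+\varpi J$ and turns brackets into commutators. We obtain algebra homomorphisms
\[
U(\fa)\twoheadrightarrow C^\vee/\varpi C^\vee\longrightarrow\U^\vee/\varpi\U^\vee=U(\fg).
\]
By \eqref{eq:d}, the composite is induced by the inclusion $\fa\subset\fg$. It is injective by the PBW theorem. Hence the second map is injective, that is, $C^\vee\cap\varpi\U^\vee=\varpi C^\vee$.

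Let $x\in C\cap\U^\vee$, and take the least $k\geq0$ with $\varpi^kx\in C^\vee$. The last equality forces $k=0$. So $C\cap\U^\vee=C^\vee$, and $\cl(C)=U(\fa)$.
\end{proof}

\subsection{Characters in the limit}\label{sec:char}
The algebra $C_\CC$ may contain characters $K_\mu$ with $\mu\notin\Lambda(C)$, and we now restrict the possible $\mu$. Everything in this subsection holds over any field containing $\CC(q)$. Let $C$ be a coideal subalgebra such that $\Lambda=\Lambda(C)$ is a group, and put $D=C\cap\U^{\geq0}$.

Fix a total order $\prec$ on $Q^+$ refining the height. Put $C_{\preceq\gamma}=C\cap\bigoplus_{\gamma'\preceq\gamma}\U^{\geq0}\U^-_{\gamma'}$. The \emph{top term} of an element of $C_{\preceq\gamma}$ is its component in $\U^{\geq0}\otimes\U^-_\gamma$. Let $\operatorname{gr}_\gamma C$ be the space of these top terms.

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item[(a)] Suppose that a right coideal $V$ contains $a=\sum_{\beta'\preceq\beta}e_{\beta'}K_\mu$, where $e_{\beta'}\in\U^+_{\beta'}$ and $e_\beta\neq0$. Then $K_{\mu+\beta}\in V$.
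\item[(b)] We have $\operatorname{gr}_\gamma C=D\otimes V_\gamma$ for a subspace $V_\gamma\subset\U^-_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:cop}, the component of $\Delta(a)$ in $\U\otimes\U^+_\beta K_\mu$ is $K_{\mu+\beta}\otimes e_\beta K_\mu$.

(b) Let $x\in C_{\preceq\gamma}$ have top term $\sum_ka_ku_k$, where $(u_k)$ is a basis of $\U^-_\gamma$. The component of $\Delta(x)$ in $\U\otimes\U^{\geq0}\U^-_\gamma$ is $\sum_k\Delta(a_k)(1\otimes u_k)$. Applying $\varepsilon\otimes u_k^*$ to the second factor gives $a_k\in D$. So $\operatorname{gr}_\gamma C\subset D\otimes\U^-_\gamma$.

Let $\mathcal E$ be the algebra of operators on $D$ generated by the left multiplications and the maps $(\id\otimes\psi)\Delta$, for $\psi\in(\U^{\geq0})^*$. The component of $\Delta(x)$ in $\U\otimes\U^{\geq0}$ lies in $C_{\preceq\gamma}\otimes\U^{\geq0}$. Taking top terms in its first factor gives $\sum_k\Delta(a_k)(u_k\otimes K_{-\gamma})$. Also $DC_{\preceq\gamma}\subset C_{\preceq\gamma}$. Hence $\operatorname{gr}_\gamma C$ is an $\mathcal E$-submodule of $D\otimes\U^-_\gamma$.

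A nonzero $\mathcal E$-submodule of $D$ is a left ideal and a right coideal. It is graded by right weight, so by (a) it contains some $K_\lambda$, which is a unit of $D$. Thus $D$ is a simple $\mathcal E$-module. An $\mathcal E$-endomorphism of $D$ is right multiplication by an element $b$ with $\Delta(b)=b\otimes1$, hence a scalar. So every submodule of $D\otimes\U^-_\gamma$ has the stated form.
\end{proof}

\begin{prop}\label{prop:hc}
Let $\Xi\subset Q$ be a subgroup such that $K_\xi CK_\xi^{-1}=C$ for all $\xi\in\Xi$. Then
\[
\pi(C)\subset\FF[\Lambda-(Q^+\cap\Xi^\perp)].
\]
\end{prop}

\begin{proof}
Let $S$ be the algebra on the right. Both $C$ and $D$ are spanned by elements which have a right weight and are eigenvectors for conjugation by all $K_\xi$, $\xi\in\Xi$. Call such elements \emph{pure}. If $x$ is pure and $\pi(x)\neq0$, then $x$ has a nonzero component of weight $0$. Hence all weights occurring in $x$ lie in $\Xi^\perp$.

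Let $a\in D$ be pure of right weight $\mu$, with $\pi(a)\neq0$. Lemma \ref{lem:top}(a) gives $\beta\in Q^+\cap\Xi^\perp$ with $\mu+\beta\in\Lambda$. So $\pi(D)\subset S$.

Each nonzero $u\in V_\gamma$ is the top term of some $\tilde u\in C_{\preceq\gamma}$. After projecting, we may take $\tilde u$ pure of right weight $-\gamma$. Then $\pi(\tilde u)\in\FF K_{-\gamma}$, and $\pi(\tilde u)=0$ unless $\gamma\in\Xi^\perp$. So $\pi(\tilde u)\in S$.

By Lemma \ref{lem:top}(b) and induction on $\gamma$, the products $a\tilde u$ with $a\in D$ span $C$. Since $\pi(a\tilde u)=\pi(a)\pi(\tilde u)$, the proposition follows.
\end{proof}

\subsection{The final proof}
If $x\in C_\A$ and $\bar x=K_\mu$, then $\pi(x)\equiv K_\mu$ modulo $\varpi$. Thus
\begin{equation}\label{eq:occ}
\mu\in\Lambda(C_\CC)\ \Longrightarrow\ K_\mu\text{ occurs in }\pi(x)\text{ for some }x\in C.
\end{equation}
When $\Lambda=\Lambda(C)$ is a group, Proposition \ref{prop:hc} with $\Xi=\Lambda$ therefore gives
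\begin{equation}\label{eq:cone}
\Lambda(C_\CC)\subset\Lambda-(Q^+\cap\Lambda^\perp).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (1) follows from Propositions \ref{prop:geo}(c) and \ref{prop:lie}. Part (2) follows from (1).

For (3), assume \eqref{qdp} and let $\mu\in Q\cap\fk$. By (1), both $\mu$ and $-\mu$ lie in $\Lambda(C_\CC)$. By \eqref{eq:cone} we can write $\mu=\lambda-\beta$ and $-\mu=\lambda'-\beta'$, with $\lambda,\lambda'\in\Lambda$ and $\beta,\beta'\in Q^+\cap\Lambda^\perp$. Then
\[
\beta+\beta'=\lambda+\lambda'\in Q^+\cap\Lambda^\perp\cap\Lambda=\{0\}.
\]
So $\beta=0$ and $\mu\in\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

In this section $\fg$ is finite dimensional. We choose the rescaling so that $\fk\cap\fh$ is as small as possible. We then show that $Q\cap\fk$ normalises the $\varpi$-adic closure of $C$. This allows us to apply Proposition \ref{prop:hc} with $\Xi=Q\cap\fk$.

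\subsection{Growth}
We shall need real powers of $\varpi$. Embed $\FF\subset\CC((\varpi))$ in the field $\KK$ of Hahn series in $\varpi$ with real exponents. Its valuation $v$ has $v(\varpi^a)=a$ and residue field $\CC$. Put $\U_\KK=\KK\otimes_\FF\U$, and keep the notation $W_n$ for $\KK\otimes W_n$.

Fix an $\A$-basis $(w_k)$ of $\U^\vee$ consisting of weight vectors, and define $v(\sum c_kw_k)=\min_k v(c_k)$ on $\U_\KK$. Then $v(xy)\geq v(x)+v(y)$, and $\cl(x)\in U(\fg)$ is defined whenever $v(x)\geq0$. As in \S\ref{sec:cl}, this defines $\cl(V)$ for subspaces $V\subset\U_\KK$, and $\fk(V)$ for coideal subalgebras.

A finite dimensional subspace $V$ has a basis with linearly independent reductions, by Gaussian elimination with pivots of least valuation. Hence $\dim\cl(V)=\dim V$. It follows that $\cl$ is unchanged by extension of scalars to $\KK$.

\begin{lemma}\label{lem:growth}
Let $V\subset\U_\KK$ be a coideal subalgebra and $r=\dim\fk(V)$. For $n\geq1$, the number $\dim(V\cap W_n)$ lies between two positive constant multiples of $n^r$. Moreover $r=\operatorname{GKdim}V$. In particular, $r$ is unchanged by rescaling.
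\end{lemma}

\begin{proof}
By \eqref{eq:W} we have $\cl(V\cap W_n)\subset U_{\leq 2n(|\I|+1)}(\fk(V))$. This gives the upper bound. Lift a basis of $\fk(V)$ to elements of $V$. The ordered monomials in these lifts are linearly independent, since their reductions are. For any finite subset of $\U_\KK$ there is an integer $c$ such that all products of at most $n$ of its elements lie in $W_{cn}$. This gives the lower bound and the value of $\operatorname{GKdim}V$.
\end{proof}

\subsection{The choice of rescaling}
Among all finite extensions of $\FF$ and all rescalings $t$ over them, choose a pair for which $\dim(\fk(t(C))\cap\fh)$ is least. Replace $\FF$ and $C$ accordingly, and write $\fk=\fk(C)$. This does not change $\Lambda=\Lambda(C)$.

Put $\Xi=Q\cap\fk$, and fix $\xi\in\Xi$. Grade $\U_\KK$ and $U(\fg)$ by giving degree $(\xi,\beta)\in\ZZ$ to vectors of weight $\beta$. Since $h_\xi\in\fk$, the subalgebra $\fk$ is graded. For $a\in\RR$, let $\sigma_a$ be the rescaling of $\U_\KK$ that acts by $\varpi^{an}$ in degree $n$. Put $\fk_a=\fk(\sigma_aC_\KK)$.

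\begin{lemma}\label{lem:wall}
We have $\fk_a=\fk$ for all $a\in\RR$.
\end{lemma}

\begin{proof}
{\it (a) Let $b\in\RR$. For small $\epsilon>0$, the space $\fk_{b+\epsilon}$ is spanned by the lowest homogeneous components of the elements of $\fk_b$, and $\fk_{b-\epsilon}$ by the highest ones.}

Let $y=\sum_ny_n\in\sigma_bC_\KK$ reduce to a nonzero element of $\fk_b$, whose lowest component has degree $m$. Then $v(y_n)\geq0$ for all $n$, and $v(y_n)>0$ for $n<m$. So for small $\epsilon>0$ the element $\varpi^{-\epsilon m}\sigma_\epsilon(y)$ reduces to that lowest component. The lowest components span a space of dimension $\dim\fk_b$, and $\dim\fk_b=\dim\fk_{b+\epsilon}$ by Lemma \ref{lem:growth}. This proves the first claim. The second is symmetric.

{\it (b) If $b$ is irrational, then $\fk_b$ is graded.}

Let $V\subset C$ be an $\FF$-subspace of finite dimension $s$, and let $\omega=\sum_n\omega_n$ span $\bigwedge^sV$. For $\omega_n\neq0$, the valuation of $\sigma_b\omega_n$ lies in $\ZZ+bn$. These valuations are distinct, so a suitable multiple of $\sigma_b\omega$ has a nonzero homogeneous reduction. This reduction spans $\bigwedge^s\cl(\sigma_bV_\KK)$. Hence $\cl(\sigma_bV_\KK)$ is graded. Taking the union over $V$ proves (b).

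{\it (c) The set $Z=\{a\in\RR\mid\fk_a=\fk\}$ is open and closed.}

It is open by (a), since $\fk$ is graded. Let $b$ be a limit point of $Z$. By (a), the space $\fk$ is spanned by the lowest, or by the highest, components of the elements of $\fk_b$. So it suffices to show that $\fk_b$ is graded. For irrational $b$ this is (b). If $b$ is rational, then $\sigma_b$ is defined over the finite extension $\FF(\varpi^b)$. Elements of $\fh$ are homogeneous, so $\fk_b\cap\fh\subset\fk\cap\fh$. By minimality the two spaces are equal. Thus $h_\xi\in\fk_b$, and $\fk_b$ is graded.

Since $0\in Z$, we conclude that $Z=\RR$.
\end{proof}

\subsection{The closure of $C$}
Let $\widehat C$ be the closure of $C_\KK$ inside $\U_\KK$, for the topology defined by $v$. It is a subalgebra, and $\cl(\widehat C)=\cl(C)$. Write $\Delta(x)=\sum_k\partial_k(x)\otimes w_k$. The maps $\partial_k$ do not decrease $v$ and preserve $C_\KK$, so $\widehat C$ is a coideal subalgebra. Since $v(1-K_\mu)>0$, the partial sums of $\sum_j(1-K_\mu)^j$ converge to $K_{-\mu}$. So $\Lambda(\widehat C)$ is a group, and it is contained in $\Xi$.

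\begin{lemma}\label{lem:closure}
The algebra $\widehat C$ is graded. In particular, it is normalised by $K_\xi$.
\end{lemma}

\begin{proof}
For $x=\sum_nx_n$ put $v_a(x)=v(\sigma_ax)=\min_n(v(x_n)+an)$. Choose a homogeneous basis of $\fg$ whose first $r$ members span $\fk$. Lift it to homogeneous elements $z_1,z_2,\dots$ of $\U^\vee$, and write $z^{\mathbf m}$ for the ordered monomials in them. Let $Y$ be the $\KK$-span of those $z^{\mathbf m}$ which involve some $z_j$ with $j>r$. Then $Y=\bigoplus_nY_n$ is graded, and $U(\fg)=U(\fk)\oplus\cl(Y)$. By Lemma \ref{lem:wall} we have $\cl(\sigma_aC_\KK)\cap\cl(\sigma_aY)=0$. Hence
\begin{equation}\label{eq:orth}
v_a(c+p)=\min(v_a(c),v_a(p))\qquad(c\in C_\KK,\ p\in Y,\ a\in\RR).
\end{equation}

{\it (a) Every $b\in\RR$ has a neighbourhood $\Omega$ with the following property. For each $x\in\U_\KK$ there are sequences $c_l\in C_\KK$ and $p_l\in Y$ such that $v_a(x-c_l-p_l)\to\infty$ for all $a\in\Omega$.}

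Since $\fk_b=\fk$, there are $y_1,\dots,y_r\in C_\KK$ with $v_b(y_j-z_j)>v_b(z_j)$. Both sides depend continuously on $b$. So there are a neighbourhood $\Omega$ of $b$ and $0<\epsilon\leq1$ such that $v_a(y_j-z_j)\geq v_a(z_j)+\epsilon$ for $a\in\Omega$. Note that $v_a(z^{\mathbf m})=a\deg z^{\mathbf m}$. For monomials in the first $r$ variables it follows that
\[
v_a(y^{\mathbf m}-z^{\mathbf m})\geq v_a(z^{\mathbf m})+\epsilon\qquad(a\in\Omega).
\]
Each $w_k$ is a $\CC$-linear combination of monomials $z^{\mathbf m}$ plus an element of $\varpi\U^\vee$, all of the same degree as $w_k$. In this expression, replace $z^{\mathbf m}$ by $y^{\mathbf m}$ whenever $z^{\mathbf m}\notin Y$. We obtain, for $x=w_k$, a decomposition
\[
x=c+p+x',\qquad c\in C_\KK,\quad p\in Y,\quad v_a(x')\geq v_a(x)+\epsilon\ \text{ for all }a\in\Omega .
\]
By linearity every $x$ has such a decomposition. Iterating it proves (a).

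{\it (b) Construction of a linear map $\phi$ with kernel $\widehat C$.}

Let $\widehat Y_n$ be the completion of $Y_n$ for $v$. Fix $a$ and $x$, and take any sequences $c_l\in C_\KK$, $p_l\in Y$ with $v_a(x-c_l-p_l)\to\infty$. By \eqref{eq:orth}, the sequence $(p_l)$ is Cauchy for $v_a$. So it converges in each degree to an element $\phi_a(x)\in\prod_n\widehat Y_n$. Again by \eqref{eq:orth}, this limit does not depend on the sequences, is linear in $x$, and satisfies
\begin{equation}\label{eq:bound}
v(\phi_a(x)_n)+an\geq v_a(x)\qquad(n\in\ZZ).
\end{equation}
By (a), the same sequences serve for all $a$ in a neighbourhood of any given point. So $\phi_a$ is locally constant in $a$, and therefore $\phi=\phi_a$ does not depend on $a$.

Take $a=0$. A Cauchy sequence that tends to zero in each degree tends to zero. Hence $\phi(x)=0$ implies $x\in\widehat C$. Conversely, for $x\in\widehat C$ we can take $p_l=0$.

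{\it (c) The map $\phi$ preserves degrees.}

Let $x\neq0$ have degree $m$. By \eqref{eq:bound} we have $v(\phi(x)_n)\geq v(x)+a(m-n)$ for every real $a$. So $\phi(x)_n=0$ for $n\neq m$.

By (c), the kernel $\widehat C$ of $\phi$ is graded.
\end{proof}

\subsection{The final proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Propositions \ref{prop:geo}(b) and \ref{prop:lie} and Lemma \ref{lem:growth}, it suffices to prove that $\Lambda(C_\CC)=\Lambda$. Let $\mu\in\Lambda(C_\CC)$. By Proposition \ref{prop:lie} we have $\mu\in\Xi$.

Lemma \ref{lem:closure} holds for every $\xi\in\Xi$, so Proposition \ref{prop:hc} applies to $\widehat C$ and $\Xi$. Together with \eqref{eq:occ}, it gives $\mu=\lambda-\beta$ with $\lambda\in\Lambda(\widehat C)\subset\Xi$ and $\beta\in\Xi^\perp$. Then $\beta\in\Xi\cap\Xi^\perp$, which is zero because the form is positive definite. Thus $K_\mu\in\widehat C$.

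Suppose that $\mu$ has infinite order in $Q/\Lambda$. By \eqref{eq:soc} there is an integer $c$ such that, for all $n$,
\[
\widehat C\cap W_{cn}\supset\bigoplus_{j=0}^n(C_\KK\cap W_n)K_{j\mu}.
\]
This contradicts Lemma \ref{lem:growth}, because $\fk(\widehat C)=\fk(C)$. So a positive multiple of $\mu$ lies in $\Lambda$.

Finally, \eqref{eq:cone} gives $\mu=\lambda'-\beta'$ with $\lambda'\in\Lambda$ and $\beta'\in\Lambda^\perp$. A positive multiple of $\beta'$ then lies in $\Lambda\cap\Lambda^\perp=0$. Hence $\mu=\lambda'\in\Lambda$.
\end{proof}

\section{Examples}

\subsection{Quantum symmetric Kac--Moody pairs}\label{sec:qsp}
Let $(\I=\I_\bullet\sqcup\I_\circ,\tau)$ be a Satake diagram, with $\I_\bullet$ of finite type and longest Weyl group element $w_\bullet$. Put $\theta=-w_\bullet\tau$, and let $Q^\theta$ be its fixed lattice. The $\imath$quantum group $\U^\imath$ is generated by $E_j,F_j$ ($j\in\I_\bullet$), by $K_\mu$ ($\mu\in Q^\theta$), and by
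\[
B_i=F_i+\varsigma_iT_{w_\bullet}(E_{\tau i})K_i^{-1}+\kappa_iK_i^{-1}\qquad(i\in\I_\circ).
\]
We put $B_j=F_j$ for $j\in\I_\bullet$. We use the braid group conventions of \cite{Ko}. The parameters $\varsigma_i\in\FF^\times$ and $\kappa_i\in\FF$ satisfy the conditions of \cite[\S5]{Ko}, in the form given in \cite{BaK}. Our $\kappa_i$ is $\hbar$ times the parameter $s_i$ there.

Let $\U^+_\bullet$ be generated by the $E_j$ with $j\in\I_\bullet$. We use two results of Kolb \cite[\S\S5--6]{Ko}. First, $\U^\imath$ is a coideal subalgebra. Second, if a set of monomials in the $F_i$ is a basis of $\U^-$, then the same monomials in the $B_i$ form a basis of $\U^\imath$ as a left $\U^+_\bullet\FF[Q^\theta]$-module. Comparing top terms gives
\[
D:=\U^\imath\cap\U^{\geq0}=\U^+_\bullet\FF[Q^\theta],\qquad \Lambda(\U^\imath)=Q^\theta .
\]

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that all $\kappa_i$ lie in $\A$. By Proposition \ref{prop:form}(a), the generators of $\U^\imath$ lie in $\U_\A$. Let $\mathcal B\subset\U^\imath_\A$ be their Poisson hull. It contains $D_\A$, by the same proposition.

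Choose a homogeneous $\A$-basis $(u_k)$ of $\U^-_\A$ containing $1$. Write each $u_k$ as a homogeneous expression in the $F_i$, using products and brackets. Replacing $F_i$ by $B_i$ gives an element $\tilde u_k\in\mathcal B$ with top term $u_k$. By Lemma \ref{lem:top}(b) and Proposition \ref{prop:form}(a), the top term of any element of $\U^\imath_\A$ has the form $\sum a_ku_k$ with $a_k\in D_\A$. Subtracting $\sum a_k\tilde u_k$ and using induction, we obtain
\[
\U^\imath_\A=\bigoplus_kD_\A\tilde u_k=\mathcal B .
\]
Comparing top terms modulo $\varpi$ now gives $\Lambda(\U^\imath_\CC)=\Lambda(D_\CC)=Q^\theta$. The group $Q/Q^\theta$ is torsion free. So \eqref{qdp} follows from Propositions \ref{prop:geo}(b) and \ref{prop:lie}.

Suppose instead that $\kappa_i\notin\A$ for some $i$. Then $\kappa_i^{-1}B_i$ reduces to $K_i^{-1}$, so $\alpha_i\in Q\cap\fk$. The map $\theta$ changes the sign of the sum of the $\I_\circ$-coordinates. Hence $Q^\theta\cap Q^+$ is supported on $\I_\bullet$, where the form is positive definite. So Theorem \ref{thm1}(3) applies. Since $\alpha_i\notin Q^\theta$, it shows that \eqref{qdp} fails.
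\end{proof}

In the regular case, the equality $\U^\imath_\A=\mathcal B$ shows that $\fk$ is generated by $e_j,f_j$ ($j\in\I_\bullet$), by $h_\mu$ ($\mu\in Q^\theta$), and by
\[
f_i+\bar\varsigma_i\cl(T_{w_\bullet}\mathbf E_{\tau i})-\bar\kappa_ih_{\alpha_i}\qquad(i\in\I_\circ).
\]
For the parameters of \cite{So}, and for the specialisable parameters of \cite[\S10]{Ko}, the last element is $f_i+\theta(f_i)$ for an involution $\theta$ of $\fg$. These are then the standard generators of $\fg^\theta$ \cite[\S2]{Ko}.

\subsection{The hypotheses are necessary}\label{sec:sharp}
In (a) and (b) we take $\fg=\mathfrak{sl}_2$ and $x=K^{-1}+\hbar F$, so that $\Delta(x)=x\otimes K^{-1}+1\otimes\hbar F$. In (c) and (d) we take $\fg$ of type $A_1^{(1)}$, with $\I=\{0,1\}$ and $\nu=\alpha_0+\alpha_1$.

\smallskip
{\it (a) The identity \eqref{qdp} can fail before rescaling.}

Let $C=\FF[x]$. Then $\Lambda(C)=0$, $C_\CC=\CC[K^{-1}]$ and $\fk=\fh$, whereas $\cO(K^\perp\backslash G^*)=\CC[K^{\pm1}]$. The rescaled algebra $\FF[K^{-1}+F]$ satisfies \eqref{qdp}.

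\smallskip
{\it (b) In Theorem \ref{thm1}(3) and Theorem \ref{thm2}, one must assume that $\Lambda(C)$ is a group.}

For Theorem \ref{thm2}, take $C=\FF[K]$. For Theorem \ref{thm1}(3), let $C$ be generated by $K$ and $x$. We have $Kx-q^{-2}xK=1-q^{-2}$, so the elements $K^mx^n$ with $m,n\geq0$ span $C$. Their top terms show that $K^{-1}\notin C$. However, $C_\CC$ contains $K^{\pm1}$. So $Q\cap\fk=Q\neq\Lambda(C)$, and yet \eqref{qdp} holds by Theorem \ref{thm1}(1).

\smallskip
{\it (c) The orthogonality hypothesis in Theorem \ref{thm1}(3) is needed.}

Let $\U^\imath$ be the $q$-Onsager algebra, given by $\I_\bullet=\emptyset$ and $\tau=\id$. All parameters are allowed in this case, and we take $\varsigma_i=1$ and $\kappa_i=\hbar^{-1}$. Let $C$ be generated by $\U^\imath$ and the central elements $K_{\pm\nu}$. By \eqref{eq:soc} we have $\Lambda(C)=\ZZ\nu$. The monoid $\Lambda(C_\CC)$ contains $-\alpha_0$, $-\alpha_1$ and $\nu$, so it equals $Q$. Again \eqref{qdp} holds, while $Q\cap\fk=Q\neq\Lambda(C)$.

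\smallskip
{\it (d) Theorem \ref{thm2} is false in affine type.}

Embed $\U^-$ in the $q$-shuffle algebra on the letters $0,1$. Terwilliger \cite{Te} proved that the image contains the words $g_n=(10)^n$ for $n\geq1$ and $g'_n=0(10)^n$ for $n\geq0$. He also proved that the $g_n$ commute and belong to a set of PBW generators, so they are algebraically independent.

The left tensor factors of the coproduct of a word are its final segments. Hence the algebra $M$ generated by all $g_n$ and $g'_n$ is a $Q$-graded coideal subalgebra. Grade it by the number of zeros minus the number of ones. The degrees are nonnegative, and the part of degree zero is $\FF[g_1,g_2,\dots]$. Multiply each $g_n$ by a nonzero scalar so that it lies in $\U_\A$. There is then an algebra homomorphism $\chi:M\to\FF$ with $\chi(g_n)=\hbar^{-n^2}$ and $\chi(g'_n)=0$.

As in \cite{HeK}, form the coideal subalgebra $C=(\chi\otimes\id)\Delta(M)$. For $f\in M\cap\U^-_\gamma$, the element $(\chi\otimes\id)\Delta(f)$ has top term $f$ and right weight $-\gamma$. So $\Lambda(C)=0$ and $\pi(C)\subset\FF[-Q^+]$.

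A rescaling $t$, over any finite extension of $\FF$, replaces $\chi$ by $\chi'=\chi\circ t^{-1}$. We have $\chi'(g_n)=c^n\hbar^{-n^2}$ for a constant $c\neq0$, so $\chi'(M_\A)\not\subset\A$. Choose $f\in M_\A\cap\U^-_\gamma$ with $\chi'(f)\notin\A$ and with $\gamma$ of least height. Then $\gamma\neq0$, and
\[
(\chi'\otimes\id)\Delta(f)\in\chi'(f)K_{-\gamma}+\U_\A .
\]
So $K_{-\gamma}\in t(C)_\CC$. On the other hand $K_\gamma\notin t(C)_\CC$, by \eqref{eq:occ}. The characters in an algebra $\cO(L\backslash G^*)$ form a group. Hence $t(C)_\CC$ is not of this form for any $t$.

\end{document}
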